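\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\D}{\mathcal{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\rra}{\rangle\!\rangle}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\stmt}[2]{\par\medskip\noindent\textbf{#1.}\ \textit{#2}\par\medskip}

\title{\bf Crosscap entropy in terms of boundary and topological entropies in all unitary RCFTs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a relation between crosscap and boundary states that holds in every unitary rational conformal field theory, for any modular invariant and any parity preserving the chiral algebra. After a fixed rotation of the left-moving modes, each crosscap state is a normalized superposition of at most $\Delta$ elementary boundary states, where $\Delta$ is the $2$-part of the squared total quantum dimension. The coefficients are explicit and the bound is sharp. This writes the crosscap entropy in terms of boundary entropies, and the quantity $\hat S=\ln|P_{0i}|$ of Garc\'ia-Compe\'an and Quiroz in terms of topological entropies. The $\hat S_i$ are a permutation of the topological entropies if and only if all conformal weights have odd denominator. For the charge conjugation invariant, the mean left-right entanglement entropies of crosscap and Cardy states differ by at most $\ln\Delta$, which is also sharp. The main tool is a divisibility theorem for modular data, analogous to a theorem of Frobenius on finite groups. Minimal and Wess-Zumino-Witten models are given as examples.
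\end{abstract}

\section{Introduction}

Several universal entropies of quantum many-body systems are fixed by the modular data of a Rational Conformal Field Theory (RCFT). In a topologically ordered medium with total quantum dimension $\D$, an anyon of quantum dimension $d_i$ has topological entropy $S_i^{top}=\ln(d_i/\D)$ \cite{KP,LW}. In a critical chain, a conformal boundary condition $a$ contributes the boundary entropy $S^B_a$ \cite{AL}. On the Klein bottle there is a similar constant \cite{Tu,Tang}, which is twice the entropy $S^C$ of a crosscap and has since been studied away from criticality as well \cite{CK,ZWWT}. Boundary states also carry a left-right entanglement entropy (LREE) \cite{PQ,DD}.

Garc\'ia-Compe\'an and Quiroz \cite{GQ} compared these quantities. For Cardy boundary states and simple current crosscaps they obtained
\begin{equation}\label{eq:GQ}
S^B_a=S_a^{top}-\tfrac12S_0^{top},\qquad S^C_\mu=\hat S_\mu-\tfrac12S_0^{top},\qquad \hat S_\mu=\ln|P_{0\mu}|,
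\end{equation}
where $P$ is the modular matrix of the M\"obius strip. They also computed the LREE of these crosscaps. The quantity $\hat S$ was introduced as a substitute for the topological entropy, and its relation to $S^{top}$ was left open. Harada, Kaidi, Kusuki and Liu \cite{HKKL} later proposed a crosscap for every primary $\mu$, so that each $\hat S_\mu$ is attached to a state.

The strongest earlier result on this relation that we know is due to Gannon \cite{Gannon}, building on \cite{CG}. When the modular matrix $T$ has odd order, he showed that $P$ equals $S$ up to signs and a permutation. He deduced that the standard Klein bottle coefficients of the charge conjugation invariant are then annulus coefficients. His argument inverts $2$ modulo the order of $T$. It therefore applies to none of the unitary Virasoro minimal models or $SU(2)_k$ models treated in \cite{GQ}.

In this work we remove the restrictions on the order of $T$, on the modular invariant and on the parity. Let $w$ be the odd part of the order of $T$, and let $\Delta$ be the $2$-part of $\D^2$, defined in \eqref{eq:Delta}. We prove that every crosscap state has the form
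\begin{equation}\label{eq:intro}
|C\rangle=e^{-i\pi w(L_0-c/24)}\sum_a\lambda_a|B_a\rangle,\qquad\sum_a|\lambda_a|^2=1,\qquad\#\{a:\lambda_a\neq0\}\le\Delta .
\end{equation}
The existence of an expansion follows from the completeness of the boundary states. The content of \eqref{eq:intro} is the bound on the number of terms. For example, four terms suffice for $SU(2)_k$ at every level divisible by four. From \eqref{eq:intro} we obtain an exact formula for $\hat S$ in terms of at most $\Delta$ topological entropies, together with sharp inequalities for the crosscap entropy and the LREE. We also determine exactly when the $\hat S_\mu$ are the topological entropies in a different order, which includes a converse to Gannon's result.

Section \ref{sec:rev} fixes the setting and states the published results that we use. In section \ref{sec:rel} we derive \eqref{eq:intro} and its consequences for the entropies, and apply them to minimal models. Section \ref{sec:lree} treats the LREE and uses Wess-Zumino-Witten (WZW) models to show that the bounds are attained. Section \ref{sec:final} contains final remarks. The divisibility theorem behind the bound is proved in the appendix.

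\section{Overview of boundaries, crosscaps and modular data}\label{sec:rev}

We consider a unitary RCFT whose chiral representations $i$ form a modular tensor category. There are $r$ irreducible ones, $0$ is the vacuum and $\bar\imath$ is the conjugate of $i$. We write
\[
\theta_j=e^{2\pi ih_j},\qquad T_j=e^{2\pi i(h_j-c/24)},\qquad(\sqrt T)_j=e^{\pi i(h_j-c/24)},\qquad P=\sqrt T\,ST^2S\sqrt T .
\]
The matrices $S$ and $P$ are symmetric and unitary. They satisfy $S^2=(ST)^3=P^2=\mathsf C$, where the charge conjugation $\mathsf C$ commutes with $S$ and $\sqrt T$. The numbers $d_i=S_{0i}/S_{00}$ and $\D^2=\sum_id_i^2=S_{00}^{-2}$ are algebraic integers.

\subsection{Boundary and crosscap entropies}

Let $Z_{ij}$ be the modular invariant. The Ishibashi states $|J\rra$ are labelled by a representation $j$ together with a multiplicity index taking $Z_{j\bar\jmath}$ values. In sums over $J$, the letter $j$ denotes the underlying representation. Boundary and crosscap states preserving the chiral algebra are
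\begin{equation}\label{eq:states}
|B_a\rangle=\sum_JB_{aJ}|J\rra,\qquad|C\rangle=\sum_J\Gamma_J\,e^{i\pi(L_0-h_j)}|J\rra .
\end{equation}
The open channel coefficients of the annulus, the Klein bottle and the M\"obius strip are
\begin{equation}\label{eq:coeffs}
n^i_{ab}=\sum_JB^*_{aJ}B_{bJ}S_{ij},\qquad k^i=\sum_J|\Gamma_J|^2S_{ij},\qquad m^i_a=\sum_JB^*_{aJ}\Gamma_JP_{ij}.
\end{equation}

We use only three of the standard consistency conditions \cite{PSS2,SS,FRS}:
\begin{equation}\label{eq:axioms}
\big(\sqrt{S_{0j}}\,B_{aJ}\big)\ \text{is a unitary square matrix},\qquad k^0=1,\qquad m_a^i\in\Z .
\end{equation}
The first says that $a$ runs over a complete set of elementary boundary conditions. The second says that the parity fixes the vacuum. The third holds because $m^i_a$ is the trace of the parity on a multiplicity space. In this paper a \emph{crosscap} is any state $|C\rangle$ of the form \eqref{eq:states} that satisfies \eqref{eq:axioms}. The entropies are
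\[
S^B_a=\ln g_a,\quad g_a=B_{a0}>0,\qquad\qquad S^C=\ln g_C,\quad g_C=|\Gamma_0|,
\]
with $\ln0=-\infty$.

The \emph{Cardy case} is $Z=\mathsf C$, with
\begin{equation}\label{eq:cardy}
B_{aj}=\frac{S_{aj}}{\sqrt{S_{0j}}},\qquad\Gamma_{\mu j}=\frac{P_{\mu j}}{\sqrt{S_{0j}}} .
\end{equation}
The boundary states are those of \cite{Cardy}. The crosscap $|C_\mu\rangle$ was given in \cite{PSS1} for $\mu=0$, in \cite{HSS} for simple currents, and in \cite{HKKL} for arbitrary $\mu$. All of them satisfy \eqref{eq:axioms}; the integrality is proved in general in \cite{NS}. Setting $j=0$ in \eqref{eq:cardy} gives \eqref{eq:GQ}.

\subsection{Arithmetic properties of the modular data}\label{sec:facts}

Let $M$ be the order of $T$ and $w$ its odd part. Let $N$ be the least common denominator of the weights $h_j$, so that $N$ divides $M$. Put $\zeta_n=e^{2\pi i/n}$ and $F=\Q(\zeta_M)$. Let $\rho$ be the representation of $SL_2(\Z)$ that sends $s=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ to $S$ and $t=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ to $T$. We need three published theorems.

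\medskip\noindent\textbf{(F1) Congruence property} (\cite[Theorem II]{DLN}; see also \cite{CG,Bantay2}). The entries of $S$ lie in $F$, and $\rho$ factors through $SL_2(\Z/M)$. The diagonal elements of this group are represented by signed permutation matrices.

\medskip\noindent\textbf{(F2) Generalized Frobenius-Schur indicators} (\cite[sections 2 and 8]{NS}, extending \cite{Bantay1}). For $n\ge1$, the number
\begin{equation}\label{eq:nu}
\nu_n^{ab}(i)=\sum_{x,y}N_{xy}^i\,S_{ax}S^*_{by}\Big(\frac{\theta_x}{\theta_y}\Big)^n
\end{equation}
is the trace of an operator $E$ on $\Hom(a\otimes b,i^{\otimes n})$ that satisfies $E^n=(\theta_b/\theta_a)\,\mathrm{id}$. Here $N^i_{xy}$ are the fusion coefficients. In particular $\nu_n^{ab}(i)$ is an algebraic integer.

\medskip\noindent\textbf{(F3) Cauchy theorem} \cite{BNRW}. The elements $\D^2$ and $N$ of $\Z[\zeta_N]$ are divisible by the same prime ideals.

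\medskip
The norm of $\D^2$ from $F$ to $\Q$ is a positive integer. If $2^v$ is the largest power of $2$ dividing it, we define
\begin{equation}\label{eq:Delta}
\Delta=2^{\,v/[F:\Q]} .
\end{equation}
This number does not change if $F$ is enlarged, and it is multiplicative under tensor products of theories. When $\D^2$ is a rational integer, $\Delta$ is the largest power of $2$ dividing it. By (F3),
\begin{equation}\label{eq:odd}
\Delta=1\quad\Longleftrightarrow\quad N\ \text{is odd}.
\end{equation}

\section{Relation between crosscap, boundary and topological entropies}\label{sec:rel}

We first compare the matrices $P$ and $S$, which involves only chiral data. We then pass to an arbitrary modular invariant and parity.

\subsection{The matrix $P$ in terms of the matrix $S$}

Define the unitary matrices
\begin{equation}\label{eq:V}
U=STS^{-1},\qquad\Phi=(\sqrt T)^w,\qquad V=P\,\Phi\,S^{-1}.
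\end{equation}
We will show that $V$ is sparse.

The first step is to reduce $V$ to a power of $U$. We have $V=\sqrt T\rho(\xi)$, where
\[
\xi=st^2st^{(w+1)/2}s^{-1}=\begin{pmatrix}(w+1)/2&-1\\-w&2\end{pmatrix}.
\]
The integer $w+2$ is odd and coprime to $w$, so it is invertible modulo $M$. Choose $x>0$ with $x(w+2)\equiv1\pmod M$ and put $n=wx$. The lower row of $\xi t^{-1}$ is $(-w,\,w+2)$, and $(st^ns^{-1})^{-1}=\left(\begin{smallmatrix}1&0\\n&1\end{smallmatrix}\right)$. Hence $\beta=\xi t^{-1}(st^ns^{-1})^{-1}$ is upper triangular modulo $M$. By (F1), $\rho(\beta)$ is a signed permutation matrix times a power of $T$. Therefore
\begin{equation}\label{eq:VU}
V=G\,U^n\,T,\qquad w\mid n,
\end{equation}
where $G=\sqrt T\rho(\beta)$ has exactly one nonzero entry in each row and column, and that entry is a root of unity.

The matrix $U^w$ was considered by Coste and Gannon \cite{CG}, who related the congruence property to a selection rule for its entries and to the field containing them. What we need is control of the denominators. Put
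\[
u_a=(U^n)_{a0}=\sum_jS_{aj}S_{0j}T_j^n .
\]
Replacing $j$ by $\bar\jmath$ shows that $u_a=u_{\bar a}$. Verlinde's formula then gives
\begin{equation}\label{eq:Uu}
(U^n)_{ab}=\sum_iu_iN_{ia}^b .
\end{equation}
Next multiply \eqref{eq:nu} by $d_i$, sum over $i$, and use $\sum_id_iN^i_{xy}=d_xd_y$. The result is
\begin{equation}\label{eq:uu}
\D^2\,u_au_b^*=\sum_id_i\,\nu_n^{ab}(i),
\end{equation}
which is an algebraic integer by (F2). Equations \eqref{eq:Uu} and \eqref{eq:uu} hold for every $n\geq1$. For $a=b=0$ the second is an identity for higher Gauss sums \cite{NSW}.

Equation \eqref{eq:uu} still allows every prime factor of $\D^2$ to occur in the denominators. The following result, proved in the appendix, excludes all the odd ones.

\stmt{Divisibility theorem}{Let $p$ be a prime, and let $n\geq1$ be divisible by the largest power of $p$ that divides $M$. Then all entries of $U^n$ are integral at every prime ideal of $F$ above $p$.}

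Since $w\mid n$ in \eqref{eq:VU}, this applies to every odd $p$. Let $\Lambda$ be the set of linear combinations of the $u_a$ whose coefficients are cyclotomic integers. We claim that
\begin{equation}\label{eq:count}
\lambda_a\in\Lambda,\quad\sum_a|\lambda_a|^2=1\qquad\Longrightarrow\qquad\#\{a:\lambda_a\ne0\}\le\Delta
\end{equation}
for any finite family $(\lambda_a)$.

The proof averages over Galois conjugates, as in Burnside's argument for zeros of characters. Let $F'\supset F$ be a cyclotomic field of degree $f$ containing all $\lambda_a$. Suppose that $y_a=|\lambda_a|^2$ is nonzero. Galois automorphisms $\sigma$ of $F'$ commute with complex conjugation, so $\sigma(y_a)=|\sigma(\lambda_a)|^2>0$. The norm of $y_a$ is thus a positive rational number. Its denominator is a power of $2$ by the divisibility theorem. The denominator also divides the norm of $\D^2$, because $\D^2y_a$ is an algebraic integer by \eqref{eq:uu}. Hence the norm of $y_a$ is at least $\Delta^{-f}$. The inequality of arithmetic and geometric means gives
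\[
\frac1f\sum_\sigma\sigma(y_a)\ge\frac1\Delta .
\]
Since $\sum_ay_a=1$, the left-hand sides add up to $1$. This proves \eqref{eq:count}.

By \eqref{eq:VU} and \eqref{eq:Uu}, all entries of the unitary matrix $V$ lie in $\Lambda$. We conclude that
\begin{equation}\label{eq:PVS}
P_{\mu j}\,\Phi_j=\sum_aV_{\mu a}S_{aj},
\end{equation}
\emph{where every row and every column of $V$ has at most $\Delta$ nonzero entries.} When $M$ is odd, $U^n=1$ and \eqref{eq:PVS} reduces to Gannon's relation \cite{Gannon}.

\subsection{General modular invariants and parities}

Now let $|C\rangle$ be any crosscap. The eigenvalues of $L_0-h_j$ on $|J\rra$ are integers and $w$ is odd, so
\[
e^{i\pi(L_0-h_j)}|J\rra=e^{-i\pi w(L_0-h_j)}|J\rra=\Phi_j\,e^{-i\pi w(L_0-c/24)}|J\rra .
\]
By the first condition in \eqref{eq:axioms} we may expand
\begin{equation}\label{eq:expand}
\Phi_j\Gamma_J=\sum_a\lambda_aB_{aJ},\qquad\lambda_a=\sum_JB^*_{aJ}\Gamma_J\,\Phi_jS_{0j}.
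\end{equation}
The first and second conditions together give
\[
\sum_a|\lambda_a|^2=\sum_JS_{0j}|\Gamma_J|^2=k^0=1 .
\]
Since $P$ is symmetric and $P^2=\mathsf C$, we have $\sum_iP_{ij}V_{i0}=(\mathsf C\Phi S^{-1})_{j0}=\Phi_jS_{0j}$. Inserting this in \eqref{eq:expand} and comparing with \eqref{eq:coeffs} gives $\lambda_a=\sum_im^i_aV_{i0}$. The third condition then shows that $\lambda_a\in\Lambda$, so \eqref{eq:count} applies. We have proved our main result.

\stmt{Crosscap theorem}{In any unitary RCFT, every crosscap state can be written as
\begin{equation}\label{eq:main}
|C\rangle=e^{-i\pi w(L_0-c/24)}\sum_a\lambda_a|B_a\rangle,\qquad\lambda_a=\sum_im_a^i\,V_{i0}.
\end{equation}
The coefficients satisfy $\sum_a|\lambda_a|^2=1$, and the set $A=\{a:\lambda_a\ne0\}$ has at most $\Delta$ elements.}

The vacuum component of \eqref{eq:main} gives the crosscap entropy in terms of boundary entropies:
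\begin{equation}\label{eq:SC}
S^C=\ln\Big|\sum_{a\in A}\lambda_a\,e^{S^B_a}\Big| .
\end{equation}
By the Cauchy-Schwarz inequality,
\begin{equation}\label{eq:SCbound}
g_C^2\le\sum_{a\in A}g_a^2,\qquad\qquad S^C\le\max_{a\in A}S^B_a+\tfrac12\ln\Delta .
\end{equation}

In the Cardy case the coefficients for $|C_\mu\rangle$ are $\lambda_a=V_{\mu a}$. Setting $j=0$ in \eqref{eq:PVS} gives the relation that was missing from \eqref{eq:GQ}:
\begin{equation}\label{eq:Shat}
\hat S_\mu=\ln\Big|\sum_aV_{\mu a}\,e^{S_a^{top}}\Big|,
\end{equation}
with at most $\Delta$ terms in the sum. The inverse $V^{-1}=V^\dagger$ is equally sparse. Thus each Cardy state is in turn a rotated superposition of at most $\Delta$ crosscaps. Applying Cauchy-Schwarz in both directions, we find
\begin{equation}\label{eq:max}
\Big|\max_\mu S^C_\mu-\max_aS^B_a\Big|=\Big|\max_\mu\hat S_\mu-\max_aS_a^{top}\Big|\le\tfrac12\ln\Delta .
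\end{equation}

\subsection{Conformal weights with odd denominators}

Suppose that $N$ is odd; the order of $T$ may still be even. By \eqref{eq:odd}, the set $A$ consists of a single boundary condition $a$. Since $w/N$ is an odd integer, $\Phi_j/\Phi_0=(-1)^{Nh_j}$. So for every modular invariant and every parity there is a phase $\eta$ such that
\begin{equation}\label{eq:oddcase}
\Gamma_J=\eta\,(-1)^{Nh_j}B_{aJ},\qquad k^i=n^i_{aa},\qquad S^C=S^B_a .
\end{equation}
The crosscap entropy is then exactly the entropy of an elementary boundary condition, and no Klein bottle coefficient is negative.

In the Cardy case there is a converse.

\stmt{Criterion}{The following are equivalent:
\textup{(i)} $N$ is odd;
\textup{(ii)} the list $(\hat S_\mu)$ is a permutation of the list $(S^{top}_a)$;
\textup{(iii)} $\hat S_\mu=S_0^{top}$ for some $\mu$.}

If (i) holds, the unitary matrix $V$ has one nonzero entry in each row and column, and \eqref{eq:Shat} gives (ii). Clearly (ii) implies (iii).

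To show that (iii) implies (i), put $X_\mu=\D^2|P_{0\mu}|^2$. Since $|P_{0\mu}|=|(U^2)_{\mu0}|$, equation \eqref{eq:uu} with $n=2$ reads
\[
X_\mu=\sum_id_i\,\nu_2^{\mu\mu}(i).
\]
Let $[i]$ denote the basis of the fusion ring, and let $\langle\cdot,\cdot\rangle$ be the bilinear form for which it is orthonormal. By (F2), $\nu_2^{\mu\mu}(i)$ is the trace of an involution on a space of dimension $\langle[\mu]^2,[i]^2\rangle$. It is therefore an integer congruent to that dimension modulo $2$.

The element $\Omega=\sum_id_i[i]$ satisfies $\Omega^2=\D^2\Omega$ and $\langle[\mu]^2,\Omega\rangle=d_\mu^2$. Squaring is additive modulo $2$ in any commutative ring. Hence, in $\Z[\zeta_M]$,
\begin{equation}\label{eq:cong}
X_\mu^2\equiv\sum_id_i^2\,\langle[\mu]^2,[i]^2\rangle\equiv\langle[\mu]^2,\Omega^2\rangle=\D^2d_\mu^2\pmod2 .
\end{equation}
Condition (iii) says that $X_\mu=1$ for some $\mu$. Then \eqref{eq:cong} shows that no prime above $2$ divides $\D^2$. So $\Delta=1$, and $N$ is odd by \eqref{eq:odd}.

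\subsection{Minimal models}

Consider the unitary A-series model labelled by consecutive integers $p,p'\ge3$, with $p$ the even one. Its primaries are the pairs $(a,b)\sim(p-a,p'-b)$ with $0<a<p$ and $0<b<p'$, and
\[
S_{0,(a,b)}=\sqrt{\frac8{pp'}}\,\sin\frac{\pi a}p\,\sin\frac{\pi b}{p'} .
\]
It follows that $\D^2\,|1-\zeta_p|^2|1-\zeta_{p'}|^2=2pp'$. So $\Delta$ is at most the largest power of $2$ dividing $2p$. For $p\equiv2\pmod4$, every crosscap involves at most four of the $(p-1)(p'-1)/2$ Cardy states. The same bound holds for the D and E invariants with these values of $p$.

The standard parity has $k^i=1$ for all $i$. Summing $g_C^2=\sum_iS_{0i}$ gives the known values (see \cite{Tu,CK})
\begin{equation}\label{eq:mm}
g_C^2=\sqrt{\frac2{pp'}}\,\cot\frac\pi{2p}\,\cot\frac\pi{2p'},\qquad|P_{00}|=\frac4{\sqrt{pp'}}\,\cos\frac\pi{2p}\,\cos\frac\pi{2p'} .
\end{equation}
For $p\equiv2\pmod4$, put $a_\pm=(p\pm2)/4$ and $b=(p'-1)/2$. The identity $\sin(\frac\pi4+x)+\sin(\frac\pi4-x)=\sqrt2\cos x$ turns \eqref{eq:mm} into
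\begin{equation}
e^{\hat S_0}=e^{S^{top}_{(a_+,b)}}+e^{S^{top}_{(a_-,b)}},\qquad g_C=g_{(a_+,b)}+g_{(a_-,b)} .
\end{equation}
In the tetracritical Ising model these two primaries have weights $1/40$ and $2/5$, and the formula reproduces the value of $\hat S_0$ tabulated in \cite{GQ}.

One might hope for a relation that is linear in the entropies, as it is for $S^B_a$ in \eqref{eq:GQ}. This is impossible: \emph{in no unitary A-series minimal model is $S^C_0$ a rational linear combination of topological entropies.}

Indeed, all $S_{0i}^2$ lie in $\Q(\zeta_{pp'})$, so such a relation would put a positive power of $g_C^4$ in this field. Since $pp'$ is even, $\zeta_{2pp'}\mapsto-\zeta_{2pp'}$ defines an automorphism that fixes $\Q(\zeta_{pp'})$. It fixes $\cos(\pi/p')$ and reverses the sign of $\cos(\pi/p)$. By \eqref{eq:mm} and $\cot^2(x/2)=(1+\cos x)/(1-\cos x)$, it multiplies $g_C^4$ by $\tan^4(\pi/2p)<1$. So no positive power of $g_C^4$ is fixed, a contradiction.

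The three-state Potts model illustrates \eqref{eq:oddcase} outside the Cardy case. Its six $W_3$ primaries have weights $0,\frac25,\frac23,\frac23,\frac1{15},\frac1{15}$, so $N=15$ while $M=30$. Choose the identification of the left and right algebras for which $Z_{ij}=\delta_{ij}$. A parity then has $k^i=\pm1$ for all $i$, and \eqref{eq:oddcase} forces $k^i=1$. The two boundary conditions for this gluing are the free one and the ``new'' one of Affleck, Oshikawa and Saleur \cite{AOS}. Only the latter has all six representations in its spectrum. Therefore
\begin{equation}
S^C=S^B_{\rm new}=\tfrac12\ln\sum_iS_{0i}=\tfrac14\ln\Big(3+\frac6{\sqrt5}\Big).
\end{equation}
This identifies the known Klein bottle entropy of the Potts chain \cite{Tu,Tang} as twice the entropy of the new boundary condition.

\section{Left-right entanglement entropy of crosscaps and boundaries}\label{sec:lree}

Let $|X\rangle$ be a combination of boundary Ishibashi states, or of crosscap Ishibashi states, with coefficients $X_J$. Let $x_j$ be the sum of $|X_J|^2$ over the multiplicity index, and assume that $\sum_jS_{0j}x_j=1$. This normalization holds for $|B_a\rangle$, for $|C\rangle$ and for $\sum_a\lambda_a|B_a\rangle$.

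We regularize all these states with the operator $e^{-\frac{\pi\varepsilon}{2\ell}(L_0+\bar L_0-c/12)}$, as was done for crosscaps in \cite{GQ}. Tracing out the right movers and the multiplicity index gives
\begin{equation}\label{eq:rhoL}
\varrho_L\ \propto\ \bigoplus_jx_j\,e^{-\frac{2\pi\varepsilon}\ell(L_0-c/24)}\Big|_{\mathcal H_j}.
\end{equation}
For $\varepsilon/\ell\to0$, an $S$ transformation of the characters gives the R\'enyi entropies \cite{DD,GQ}
\begin{equation}
S^{(\alpha)}=\Big(1+\frac1\alpha\Big)\frac{\pi c\ell}{12\varepsilon}+\gamma_\alpha(X)+o(1),\qquad\gamma_\alpha(X)=\frac1{1-\alpha}\ln\sum_jS_{0j}x_j^\alpha .
\end{equation}
The finite part of the LREE is $\gamma_1(X)=-\sum_jS_{0j}x_j\ln x_j$.

The phases $\Phi_j$ in \eqref{eq:expand} drop out of \eqref{eq:rhoL}. Therefore \emph{at every value of the cutoff, $|C\rangle$ has the same reduced density matrix as $\sum_{a\in A}\lambda_a|B_a\rangle$.} For odd $N$, the whole entanglement spectrum of a crosscap is that of one elementary boundary state.

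For general $N$ we obtain inequalities. When $\alpha\ge\frac12$, the expression $\|X\|=(\sum_jS_{0j}x_j^\alpha)^{1/2\alpha}$ is a norm on the coefficients, and $\gamma_\alpha=\frac{2\alpha}{1-\alpha}\ln\|X\|$. The crosscap theorem gives $\sum_a|\lambda_a|\le\sqrt\Delta$, so $\|C\|\le\sqrt\Delta\,\max_{a\in A}\|B_a\|$. For every modular invariant and parity it follows that
\begin{align}
\gamma_\alpha(C)&\le\max_{a\in A}\gamma_\alpha(B_a)+\frac\alpha{1-\alpha}\ln\Delta,&&\tfrac12\le\alpha<1,\label{eq:ren1}\\
\gamma_\alpha(C)&\ge\min_{a\in A}\gamma_\alpha(B_a)-\frac\alpha{\alpha-1}\ln\Delta,&&\alpha>1.\label{eq:ren2}
\end{align}

These bounds degenerate at $\alpha=1$ when $\Delta>1$. In the Cardy case we can reach $\alpha=1$ by the interpolation method used for entropic uncertainty relations \cite{MU}. Each column of $V$ is a unit vector with at most $\Delta$ nonzero entries. Hence $V$ has operator norm at most $\sqrt\Delta$ for the $1$-norm, and operator norm $1$ for the $2$-norm. The Riesz-Thorin theorem gives
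\begin{equation}\label{eq:RT}
\|Vy\|_\kappa\le\Delta^{\frac1\kappa-\frac12}\,\|y\|_\kappa,\qquad1\le\kappa\le2 .
\end{equation}
For a unit vector $y$, let $H(y)=-\sum_a|y_a|^2\ln|y_a|^2$. This is the limit of $\frac{2\kappa}{2-\kappa}\ln\|y\|_\kappa$ as $\kappa\to2$. So \eqref{eq:RT} implies $H(Vy)\le H(y)+\ln\Delta$. The same argument applies to $V^{-1}$. By \eqref{eq:PVS}, $V$ maps the column $S_{\bullet j}$ to the column $P_{\bullet j}$ up to a phase. Thus
\begin{equation}\label{eq:H}
\big|H(P_{\bullet j})-H(S_{\bullet j})\big|\le\ln\Delta\qquad\text{for every }j .
\end{equation}

For $j=0$ this compares the mean values of $\hat S$ and $S^{top}$:
\begin{equation}\label{eq:meanS}
\Big|\sum_\mu|P_{0\mu}|^2\,\hat S_\mu-\sum_aS_{0a}^2\,S_a^{top}\Big|\le\tfrac12\ln\Delta .
\end{equation}
For the LREE, \eqref{eq:cardy} and the unitarity of $P$ give
\[
\sum_\mu\gamma_1(C_\mu)=\sum_j\big[H(P_{\bullet j})+\ln S_{0j}\big],
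\]
and the same formula holds for the Cardy states with $S_{\bullet j}$ in place of $P_{\bullet j}$. Averaging \eqref{eq:H} over the $r$ primaries, we obtain
\begin{equation}\label{eq:meanLREE}
\Big|\frac1r\sum_\mu\gamma_1(C_\mu)-\frac1r\sum_a\gamma_1(B_a)\Big|\le\ln\Delta .
\end{equation}

\subsection{Wess-Zumino-Witten models}

Take first $l$ copies of $SU(2)_1$, for which $\D^2=\Delta=2^l$. For one copy, $S=\frac1{\sqrt2}\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$ and $T^2\propto\mathrm{diag}(1,-1)$, so $P$ is antidiagonal. In the product theory each crosscap is therefore proportional to a single Ishibashi state. Since all $|S_{aj}|$ equal $2^{-l/2}$, its expansion needs all $2^l$ Cardy states, whatever phases are used in place of $\Phi$. Moreover
\[
\max_\mu\hat S_\mu=0,\qquad S_a^{top}=\gamma_1(C_\mu)=-\tfrac l2\ln2,\qquad\gamma_1(B_a)=\tfrac l2\ln2 .
\]
So equality is attained in $|A|\le\Delta$ and in \eqref{eq:SCbound}, \eqref{eq:max}, \eqref{eq:meanS} and \eqref{eq:meanLREE}, for every value $\Delta=2^l$.

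The bound on $|A|$ is also attained when $\Delta$ is much smaller than the number of primaries. Take $SU(2)_k$ with $k$ a positive multiple of four, and put $K=k+2$. Label the primaries by their dimensions $j=1,\dots,K-1$, so that the vacuum is now $j=1$. Then
\[
S_{aj}=\sqrt{\frac2K}\,\sin\frac{\pi aj}K,\qquad h_j-\frac c{24}=\frac{j^2}{4K}-\frac18 .
\]
The order of $T$ is $4K$, so $w=K/2$. We have $\D^2=2K/|1-\zeta_K|^2$, and $1-\zeta_K$ is a unit because $K$ is not a prime power. Hence $\Delta=4$.

For the standard crosscap, $P_{1j}=\frac2{\sqrt K}\sin\frac{\pi j}{2K}$ for odd $j$, and $P_{1j}=0$ for even $j$ \cite{PSS1}. For odd $j$,
\[
\frac{\Phi_j}{\Phi_1}=(-1)^{(j^2-1)/8}=\frac1{\sqrt2}\Big(\cos\frac{\pi j}4-\cos\frac{3\pi j}4\Big),
\]
and the last expression vanishes for even $j$. Multiplying it by $\frac2{\sqrt K}\sin\frac{\pi j}{2K}$ and converting products to sums, we find
\begin{equation}
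|C\rangle=\tfrac12\,e^{-i\pi wL_0}\Big(|B_{\frac{w+1}2}\rangle-|B_{\frac{w-1}2}\rangle+|B_{\frac{3w-1}2}\rangle-|B_{\frac{3w+1}2}\rangle\Big).
\end{equation}
There are exactly four terms at every such level. Since $g_a=g_{K-a}$, the ground state degeneracy is
\begin{equation}
g_C=g_{\frac{w+1}2}-g_{\frac{w-1}2}.
\end{equation}
The small value $g_C<1$ noted in \cite{GQ} thus arises, at these levels, as the difference of the degeneracies of two neighbouring branes.

\section{Final Remarks}\label{sec:final}

We have shown that a single number, the $2$-part $\Delta$ of $\D^2$, limits how far a crosscap can be from an elementary boundary state. The quantity $\hat S$ of \cite{GQ} is determined through \eqref{eq:Shat} by at most $\Delta$ topological entropies. The two lists of entropies coincide exactly when $\Delta=1$. The minimal models show that the superposition cannot in general be replaced by a rational linear relation between entropies.

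The results have some limits. The bound on the number of terms gives no information when $\Delta$ exceeds the number of boundary conditions, as happens in the Ising model. For even $N$ there is no general lower bound on an individual crosscap entropy, since $g_C=0$ for the standard parity of $SU(2)_1$. Also, for even $N$ our bound on the von Neumann LREE concerns the average over the states \eqref{eq:cardy}, including those proposed in \cite{HKKL}. For an individual crosscap we have proved only the R\'enyi bounds \eqref{eq:ren1} and \eqref{eq:ren2}.

For odd $N$, equation \eqref{eq:oddcase} attaches a distinguished boundary condition to each parity. It would be interesting to construct it directly from the algebraic description of parities in \cite{FRS}, and to realize the correspondence in a lattice model such as the Potts chain.

\appendix
\section{Proof of the divisibility theorem}

For the untwisted quantum double of a finite group $\mathcal G$, one has $(U^n)_{00}=\#\{g:g^n=1\}/|\mathcal G|$. In that case the theorem contains the result of Frobenius that the number of $p$-elements is divisible by the order of a Sylow $p$-subgroup. Categorical versions of Frobenius' theorem were asked for by Shimizu \cite{Shimizu}. Step 1 below is a trace congruence of a known type. Such congruences are used in proofs of Cauchy's theorem \cite{KSZ,BNRW} and, for linear combinations of simple objects, in \cite{Dim}. To our knowledge, the theorem and its derivation in Steps 2 and 3 are new.

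Write $M=M_pM'$, where $M_p$ is a power of $p$ and $p\nmid M'$. By hypothesis $M_p\mid n$. Fix a prime ideal of $\Z[\zeta_M]$ above $p$, and let $\mathcal O\subset F$ be the localization at it. This is a discrete valuation ring; let $\varpi$ generate its maximal ideal. By \eqref{eq:Uu}, it suffices to show that all $u_a=(U^n)_{a0}$ lie in $\mathcal O$.

Let $R=\bigoplus_i\mathcal O[i]$ and $R_F=\bigoplus_iF[i]$ be the fusion rings over $\mathcal O$ and $F$. For $z=\sum_iz_i[i]$, put $z(j)=\sum_iz_iS_{ij}/S_{0j}$. By Verlinde's formula, $z\mapsto(z(j))_j$ is an algebra isomorphism from $R_F$ to $F^r$. The element $u=\sum_au_a[a]$ has $u(j)=T_{\bar\jmath}^n=T_j^n$, and hence
\begin{equation}\label{eq:uM}
u^M=1 .
\end{equation}
Choose a power $q$ of $p$ with $q\ge M$ and $q\equiv1\pmod{M'}$. Define $F$-linear functionals on $R_F$ by
\[
\nu_a(z)=\sum_iz_i\,\nu_q^{a0}(i).
\]

\medskip\noindent\textit{Step 1: a congruence on $R$.} By (F2), $\nu_q^{a0}(i)$ is a sum of $([i]^q)_a$ roots of unity, each with $q$-th power $\theta_a^{-1}$. The $q$-th power map is additive modulo $p$ in any commutative ring. Applied to the ring of algebraic integers, this gives
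\[
\nu_q^{a0}(i)^q\equiv\theta_a^{-1}([i]^q)_a\pmod p .
\]
Both sides lie in $F$, so the congruence holds in $\Z[\zeta_M]$. Using the same additivity in $\mathcal O$ and in $R$, we get for every $z\in R$
\begin{equation}\label{eq:step1}
\nu_a(z)^q\equiv\theta_a^{-1}\sum_iz_i^q\,([i]^q)_a\equiv\theta_a^{-1}(z^q)_a\pmod\varpi .
\end{equation}

\medskip\noindent\textit{Step 2: the exact value on $u$.} Verlinde's formula gives
\[
\sum_iu_iN_{xy}^i=\sum_jS_{xj}S_{yj}\,u(\bar\jmath)=(ST^nS)_{xy}.
\]
Insert this in \eqref{eq:nu}. Since $S=\mathsf CS^{-1}$ and $\mathsf C^2=1$, we obtain
\[
\nu_a(u)=(ST^qS\,T^n\,ST^{-q}S)_{a0}=(U^qT^nU^{-q})_{a0}.
\]
Put $\tilde t=sts^{-1}$. The matrices $\tilde t^{\,q}t^n\tilde t^{\,-q}$ and $\tilde t\,t^n\tilde t^{\,-1}$ agree modulo $M'$, because $q\equiv1\pmod{M'}$. Both are the identity modulo $M_p$, because $M_p\mid n$. So they agree modulo $M$, and (F1) gives $U^qT^nU^{-q}=UT^nU^{-1}$.

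The relation $(ST)^3=S^2$ gives $U=\mathsf C\,T^{-1}ST^{-1}$, and therefore $UTU^{-1}=T^{-1}UT$. Taking $n$-th powers, we conclude that
\begin{equation}\label{eq:step2}
\nu_a(u)=(T^{-1}U^nT)_{a0}=\theta_a^{-1}u_a .
\end{equation}

\medskip\noindent\textit{Step 3: removing the denominator.} Let $e\ge0$ be the least integer such that $z=\varpi^eu$ lies in $R$, and suppose that $e>0$. By \eqref{eq:uM}, $z^M=\varpi^{eM}[0]$. Since $q\ge M$, it follows that $z^q\in\varpi R$. Equation \eqref{eq:step1} then gives $\nu_a(z)\in\varpi\mathcal O$ for every $a$.

On the other hand, $\nu_a(z)=\theta_a^{-1}z_a$ by \eqref{eq:step2} and linearity. So every $z_a$ is divisible by $\varpi$, which contradicts the minimality of $e$. Therefore $e=0$ and all $u_a$ lie in $\mathcal O$. This completes the proof.

\end{document}
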